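\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Li}{Li}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of an explicit bound for $\pi(x)$]{A short proof of the
Fiori--Kadiri--Swidinsky bound for the error term in the Prime Number Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiori, Kadiri and Swidinsky deduced from their earlier estimate for $\psi(x)$ that
\[
|\pi(x)-\Li(x)|\le 9.2211\,x\sqrt{\log x}\,\exp\big(-0.84768363\sqrt{\log x}\big)
\quad\text{for all } x\ge2 .
\]
Below $e^{20\,000}$ their deduction is a machine computation based on extensive tables.
We give a short deduction from the same estimate for $\psi(x)$, with the slightly
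smaller constant $9.221$. It uses no tables, and each step can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the passage between explicit bounds for the relative errors
\[
E_\pi(x)=\frac{|\pi(x)-\Li(x)|}{x/\log x},\qquad
E_\theta(x)=\frac{|\theta(x)-x|}{x},\qquad
E_\psi(x)=\frac{|\psi(x)-x|}{x},
\]
where $\Li(x)=\int_2^x dt/\log t$. Since Rosser and Schoenfeld \cite{Ros,RS}, the
practice has been to bound $E_\psi$ first and then to transfer the bound to $E_\pi$. Put
\[
R=5.5666305,\qquad c=2/\sqrt R=0.847683633\ldots .
\]
Fiori, Kadiri and Swidinsky proved in \cite{FKS1} that\footnote{See
\cite[Corollary 1.4]{FKS1}, where $c$ is printed to seven decimals. We quote the result
with $c$ unrounded, as it is used in \cite[Remark 2]{FKS2} (note that
$121.096/R^{3/2}<9.22022$) and in \cite[Theorem 1]{BFKNW}. If $c$ is rounded down in
\eqref{psi}, our proof gives Theorem \ref{main} with the same rounded value.}
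\begin{equation}\label{psi}
E_\psi(x)\le 9.22022\,(\log x)^{3/2}\exp\big(-c\sqrt{\log x}\big)\quad\text{for all } x>2 .
\end{equation}
Their next paper \cite{FKS2} starts from \eqref{psi}. Its principal result,
\cite[Corollary 22]{FKS2}, is the inequality displayed in our abstract. We prove the
following.
\begin{itemize}
\item Theorem \ref{main} is that inequality, in the whole range $x\ge2$, with $9.221$ in
place of $9.2211$.
\item Theorem \ref{compare}, from which it follows, compares $E_\pi(x)$ with $E_\psi(x)$
at the same point $x$. It replaces the asymptotic conversions, the numerical conversions
and the tables used in the original proof.
\item Propositions \ref{conv-asymp} and \ref{conv-num} are the two general conversion
formulas of \cite{FKS2}, with one tacit hypothesis made explicit. Theorem \ref{main} no
longer needs them, but they have other uses, and we add brief proofs.
\end{itemize}

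\subsection{Notation and quoted results}
We write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta(s)$, counted with
multiplicity, and $N(t)$ for the number of them with $0<\gamma\le t$. Besides
\eqref{psi}, we use four standard facts.

\smallskip\noindent
\emph{The zero-free region.} Every $\rho$ satisfies $|\gamma|>14$ and
\begin{equation}\label{zfr}
\beta\le1-\frac1{R\log|\gamma|}.
\end{equation}
This is the region used in \cite{FKS1,FKS2}. See \cite[Theorem 1 and Section 6.1]{MT}, or
\cite[Theorem 1.3]{MTY}, which has the smaller constant $5.558691$.

\smallskip\noindent
\emph{The number of zeros.} By \cite[Theorem 19]{Ros}, for $t\ge2$,
\[
N(t)\le\frac t{2\pi}\log\frac t{2\pi e}+\frac78+0.137\log t+0.443\log\log t+1.588 .
\]
Now $N(14)=0$, and $\frac{\log(2\pi e)}{2\pi}t>0.45t>2.5+0.6\log t$ for $t\ge14$. Hence
\begin{equation}\label{count}
N(t)\le\frac{t\log t}{2\pi}\quad\text{for all } t\ge1 .
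\end{equation}

\smallskip\noindent
\emph{Von Mangoldt's formula} \cite[Theorem 12.5]{MV}. If $t\ge2$ is not a prime power,
then
\begin{equation}\label{explicit}
\psi(t)-t=-\lim_{H\to\infty}\sum_{|\gamma|\le H}\frac{t^\rho}{\rho}
-\log\big(2\pi\sqrt{1-t^{-2}}\big).
\end{equation}
The partial sums are uniformly bounded on each bounded subinterval of $[2,\infty)$, so
the series may be integrated term by term there.

\smallskip\noindent
\emph{A Chebyshev bound} \cite[(3.6)]{RS}. For $x>1$,
\begin{equation}\label{cheb}
\pi(x)<1.26\,x/\log x .
\end{equation}

\subsection{Comparison with other work}
Partial summation shows that $\pi(x)-\Li(x)$ differs from $(\theta(x)-x)/\log x$ by a
constant plus the integral of $(\theta(t)-t)/(t\log^2t)$. Platt and Trudgian \cite{PT},
Johnston and Yang \cite{JY}, and the authors of \cite{FKS2} all bound the integrand in
absolute value. This costs a factor of about $1+1/\log x$ at best, whereas
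$9.2211/9.22022<1+10^{-4}$. So that method cannot reach the stated bound from \eqref{psi}
until $\log x$ is about $10^4$, and this is the difficulty which \cite{FKS2} has to
overcome. There the method is applied for $x\ge e^{20\,000}$. Smaller $x$ are treated by
computing fine step-function bounds for $E_\psi$, $E_\theta$ and $E_\pi$ in turn, and
comparing the last with the target on every step. This draws on B\"uthe's estimates, on
the numerical bounds of \cite{FKS1}, and on the values of $\pi(10^{15})$ and
$\theta(10^{15})$.

We keep the cancellation in the integral. Integrating \eqref{explicit} gains a factor
$1/\rho$, and the zero-free region alone then gives the full decay
$\exp(-c\sqrt{\log x})$. The relative cost falls to $0.08(\log x)^{-3/2}$. This is
affordable for $x\ge e^{100}$, and for smaller $x$ the target is weaker than
Chebyshev's bound.

The ingredients are not new. Using the integrated explicit formula to compare $\pi$ with
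the Chebyshev functions is classical under the Riemann Hypothesis
\cite[Section 13.1]{MV}. The optimization in Lemma \ref{zeros} goes back to de la
Vall\'ee Poussin (see \cite[Chapter III]{Ing}). The closest unconditional explicit work
concerns Mertens sums. Ramar\'e \cite{Ram} compared the error in
$\sum_{n\le x}\Lambda(n)/n$ with $(\psi(x)-x)/x$ through an absolutely convergent sum
over zeros. Vanlalngaia \cite{Van} and Broadbent, Fiori, Kadiri, Ng and Wilk \cite{BFKNW}
did the same for $\sum_{p\le x}1/p$. The last paper also transfers \eqref{psi} with
almost no loss, and it uses zero-density estimates to bound the sum in Lemma \ref{zeros}
far more sharply than we do. Our contribution is to see that the crudest form of this
method removes all the machine computation from the proof of
\cite[Corollary 22]{FKS2}.

Like \cite{FKS2}, we take \eqref{psi} as given, and we do not simplify its proof, which
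is computer-assisted. Stronger inputs have appeared since: a wider zero-free region
\cite{BTY}, and new bounds for $\psi$ by Fiori and Jaskari \cite{FJ}, some of which rest
on the zero-free half-plane announced in \cite{OAI}. Such results can make room for a
wasteful conversion, but only by moving the work into a deeper theorem. We use none of
them.

\subsection{The asymptotic bounds}

\begin{theorem}\label{main}
For all $x\ge2$,
\[
|\pi(x)-\Li(x)|\le9.221\,x\sqrt{\log x}\,\exp\big(-c\sqrt{\log x}\big).
\]
\end{theorem}

The main step is the following comparison, whose proof does not use \eqref{psi}.

\begin{theorem}\label{compare}
For all $x\ge e^{100}$,
\[
\left|\pi(x)-\Li(x)-\frac{\psi(x)-x}{\log x}\right|
\le0.7\,\frac{x}{\log x}\exp\big(-c\sqrt{\log x}\big).
\]
In particular, $|E_\pi(x)-E_\psi(x)|\le0.7\exp(-c\sqrt{\log x})$ in this range.
\end{theorem}

\begin{remark}
Theorem \ref{compare} also converts numerical bounds. For $x\ge e^{3\,000}$, the bound
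$E_\psi(x)<4.9678\cdot10^{-15}$ of \cite{FKS1} gives $E_\pi(x)<4.9679\cdot10^{-15}$.
The corresponding entry of \cite[Table 4]{FKS2} is $4.9698\cdot10^{-15}$.
\end{remark}

\section{The Asymptotic Bound for $\pi(x)$}

Throughout the proofs, $L=\log x$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{zeros}
For $x\ge1$, the increasing function $S(x)=\sum_\rho x^\beta/\gamma^2$ satisfies
\[
S(x)\le\frac{x}{2\pi}\big(c\sqrt L+2\big)^2e^{-c\sqrt L}.
\]
In particular, $S(x)\le xS(1)<x$.
\end{lemma}

\begin{proof}
Let $T=e^{c\sqrt L}$. By \eqref{zfr} and the inequality of arithmetic and geometric means,
\[
(1-\beta)L+\log|\gamma|\ge\frac{L}{R\log|\gamma|}+\log|\gamma|\ge2\sqrt{L/R}=\log T .
\]
Thus $x^{\beta-1}\le|\gamma|/T$. Also $x^{\beta-1}\le1$, so
$x^{\beta-1}/\gamma^2\le w(|\gamma|)$, where $w(t)=\min\big(1/(Tt),1/t^2\big)$.
Partial summation and \eqref{count} give
\[
\frac{S(x)}x\le-2\int_1^\infty N(t)w'(t)\,dt
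\le\frac1{\pi T}\int_1^T\frac{\log t}t\,dt+\frac2\pi\int_T^\infty\frac{\log t}{t^2}\,dt
=\frac{(\log T+2)^2}{2\pi T}. \qedhere
\]
\end{proof}

\begin{lemma}\label{trivial}
For all $x\ge2$ we have $E_\pi(x)\le1.8$.
\end{lemma}

\begin{proof}
Both $\pi(x)$ and $\Li(x)$ are non-negative, so by \eqref{cheb} it is enough to show that
$h(x)=1.8x/L-\Li(x)$ is positive. Since $h'(x)=(0.8L-1.8)/L^2$, the minimum of $h$ is at
$z=e^{9/4}>4$. There
\[
\Li(z)\le\frac2{\log2}+\frac{z-4}{\log4}=\frac z{\log4}<0.8z=\frac{1.8z}{\log z}. \qedhere
\]
\end{proof}

\subsection{From $\psi(x)$ to $\pi(x)$}

\begin{proof}[Proof of Theorem \ref{compare}]
Let $y=\sqrt x$, and let
$\Pi(x)=\sum_{2\le n\le x}\Lambda(n)/\log n=\sum_{k\ge1}\pi(x^{1/k})/k$.
Partial summation gives
\begin{equation}\label{partial}
\Pi(x)-\Li(x)-\frac{\psi(x)-x}L=\frac2{\log2}+\int_2^x\frac{\psi(t)-t}{t\log^2t}\,dt .
\end{equation}
The difference $\Pi(x)-\pi(x)$ has at most $L/\log2$ non-zero terms, each at most $y/2$,
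so it lies between $0$ and $\frac34yL$. Since $0\le\psi(t)\le t\log t$, the integrand in
\eqref{partial} has absolute value at most $1/\log^22<3$. Hence the constant $2/\log2$
and the integral over $[2,y]$ together contribute at most $3y$.

On $[y,x]$ the weight $1/\log^2t$ is positive and decreases from $4/L^2$. By the second
mean value theorem, there is a $\xi\in[y,x]$ with
\[
\int_y^x\frac{\psi(t)-t}{t\log^2t}\,dt=\frac4{L^2}\int_y^\xi\frac{\psi(t)-t}t\,dt .
\]
We insert \eqref{explicit}, in which the logarithm lies between $0$ and $2$, and integrate
term by term:
\[
\left|\int_y^\xi\frac{\psi(t)-t}t\,dt\right|
\le\sum_\rho\frac{|\xi^\rho-y^\rho|}{|\rho|^2}+2\log\frac\xi y
\le S(x)+S(y)+L\le S(x)+2y .
\]
Collecting these estimates and using $L\ge100$, we obtain
\[
\left|\pi(x)-\Li(x)-\frac{\psi(x)-x}L\right|
\le\frac{4S(x)}{L^2}+y\Big(\frac{3L}4+3+\frac8{L^2}\Big)\le\frac{4S(x)}{L^2}+yL .
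\]
By Lemma \ref{zeros}, the right side is at most
\[
\frac xL\,e^{-c\sqrt L}
\left(\frac2\pi\Big(c+\frac2{\sqrt L}\Big)^2+L^2e^{c\sqrt L-L/2}\right).
\]
The first term in the large parentheses is at most $\frac2\pi(1.048)^2<0.6993$.
As $c\sqrt L\le L/10$, the second is at most $L^2e^{-2L/5}\le10^4e^{-40}<10^{-13}$.
Their sum is less than $0.7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $u=\sqrt L$. We must show that $E_\pi(x)\le9.221\,u^3e^{-cu}$.
If $u\ge10$, then \eqref{psi} and Theorem \ref{compare} give
\[
E_\pi(x)\le\Big(9.22022+\frac{0.7}{u^3}\Big)u^3e^{-cu}\le9.22092\,u^3e^{-cu}.
\]
Otherwise $0.8<\sqrt{\log2}\le u<10$, and a trivial bound suffices, as it does for
$\theta$ at the start of the range in \cite[Corollary 14]{FKS2}. The function
$9u^3e^{-0.85u}$ has a concave logarithm, and its values at $u=0.8$ and $u=10$ are
$2.33\ldots$ and $1.83\ldots$. It therefore exceeds $1.8$ between these points, and
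Lemma \ref{trivial} gives
\[
E_\pi(x)\le1.8<9u^3e^{-0.85u}<9.221\,u^3e^{-cu}. \qedhere
\]
\end{proof}

\section{The General Conversions from $\theta(x)$ to $\pi(x)$}

Nothing in this section is used above. We give brief proofs of
\cite[Theorems 3 and 6]{FKS2}, starting from the same identity as that paper. Let
$\Delta(x)=\pi(x)-\Li(x)-(\theta(x)-x)/\log x$. For $x\ge x_0>1$, partial summation gives
$\Delta(x)-\Delta(x_0)=\int_{x_0}^x(\theta(t)-t)/(t\log^2t)\,dt$, and so
\begin{equation}\label{start}
E_\pi(x)\le E_\theta(x)
+\frac Lx\left(|\Delta(x_0)|+\int_{x_0}^x\frac{E_\theta(t)}{\log^2t}\,dt\right).
\end{equation}

\subsection{Asymptotic bounds}
Let $D_+(v)=e^{-v^2}\int_0^ve^{s^2}ds$ be Dawson's function. It decreases on
$[1,\infty)$, because
$e^{v^2}D_+'(v)=1-\sum_{n\ge1}\frac{v^{2n}}{(2n-1)\,n!}\le1-v^2$.

\begin{prop}\label{conv-asymp}
Let $A,C>0$, $a=C/(2\sqrt R)$ and $B\ge\max(3/2,\,1+a^2/4)$. Suppose that
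$x_0\ge e^{a^2}$ and that
\[
E_\theta(t)\le\varepsilon(t):=A\Big(\frac{\log t}R\Big)^Be^{-2a\sqrt{\log t}}
\quad\text{for all } t\ge x_0 .
\]
Then, for $x\ge x_1\ge\max\big(x_0,e^{(1+a)^2}\big)$,
\[
\frac{E_\pi(x)}{\varepsilon(x)}\le1+\frac{|\Delta(x_0)|\log x_1}{x_1\varepsilon(x_1)}
+\frac{2D_+(\sqrt{\log x_1}-a)}{\sqrt{\log x_1}} .
\]
\end{prop}

The condition $x_0\ge e^{a^2}$ is not printed in \cite[Theorem 3]{FKS2}. It is used in
the proof of Lemma 12 there, when the lower limit $\sqrt{\log x_0}-a$ is replaced by $0$,
and it is automatic if $x_0\ge2$ and $C\le3.9$. The argument below condenses the original
one.

\begin{proof}
With $u=\sqrt{\log t}$, we have
$F(t):=t\varepsilon(t)/\log t=\kappa u^{2B-2}e^{(u-a)^2}$ for a constant $\kappa>0$.
This is increasing, since its logarithmic derivative in $u$ is
$2(B-1)/u+2u-2a\ge4\sqrt{B-1}-2a\ge0$. As $\sqrt{\log x_0}\ge a$ and $B\ge3/2$,
\[
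\int_{x_0}^x\frac{\varepsilon(t)}{\log^2t}\,dt
\le2\kappa\int_a^{\sqrt L}u^{2B-3}e^{(u-a)^2}du
\le F(x)\,\frac{2D_+(\sqrt L-a)}{\sqrt L}.
\]
So \eqref{start} gives
$E_\pi(x)/\varepsilon(x)\le1+|\Delta(x_0)|/F(x)+2D_+(\sqrt L-a)/\sqrt L$,
and the right side decreases for $x\ge x_1$.
\end{proof}

\subsection{Numerical bounds}
The next statement becomes \cite[Theorem 6]{FKS2} when the integrals are evaluated with
the primitive $\Li(t)-t/\log t$.

\begin{prop}\label{conv-num}
Let $1<x_0=t_1\le\dots\le t_n=x_1$ with $x_1\ge14$, and suppose that
$E_\theta(t)\le\varepsilon_i$ for all $t\ge t_i$ and each $i$. Put $X=x_1\log x_1$,
$I(x)=\int_{x_1}^xdt/\log^2t$ and $f(x)=I(x)(\log x)/x$. Given $x_2\in[x_1,\infty]$, let
$m=f(x_2)$ if $x_2\le X$, and $m=1/(\log X-1)$ otherwise. Then, for $x_1\le x\le x_2$,
\[
E_\pi(x)\le(1+m)\varepsilon_n+\frac{\log x_1}{x_1}
\left(|\Delta(x_0)|+\sum_{i=1}^{n-1}\varepsilon_i\int_{t_i}^{t_{i+1}}\frac{dt}{\log^2t}\right).
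\]
\end{prop}

\begin{proof}
By \eqref{start}, and since $L/x$ decreases, it suffices to prove that $f(x)\le m$.
We have $f'(x)=(L-1)k(x)/x^2$, where
\[
k(x)=\frac x{L(L-1)}-I(x),\qquad k'(x)=-\frac1{L(L-1)^2}.
\]
As $k'$ increases, $k$ lies above its tangent at $x_1$. With $\ell=\log x_1$, this says
\[
k(x)\ge\frac{x_1}{\ell(\ell-1)}-\frac{x-x_1}{\ell(\ell-1)^2}=\frac{X-x}{\ell(\ell-1)^2}.
\]
Hence $f$ increases on $[x_1,X]$, which settles the case $x_2\le X$.
Now let $m=1/(\log X-1)$. The inequality $k(X)\ge0$ reads $f(X)\le m$, so $f\le m$ on
$[x_1,X]$. Beyond $X$, the function $mx/L-I(x)$ has derivative $(m(L-1)-1)/L^2\ge0$.
It therefore stays non-negative, and again $f(x)\le m$.
\end{proof}

\end{document}
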